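\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremUN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Olig}{\mathtt{Olig}}
\newcommand{\Lin}{\mathtt{Lin}}
\newcommand{\one}{\bar{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of Approximate Judgement Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a committee that votes on several premises and on conclusions that are conjunctions or xors of them, up to negations. Nehama's theorem says that an aggregation mechanism which is almost consistent and almost independent is close to one which has both properties exactly. We give a short, self-contained proof. The conjunction case, which is the hard one, takes two averaging steps and Parseval's identity. It requires no junta theorem, no regularity lemma and no prior characterization of the exact mechanisms.

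The proof also gives a stronger bound, which is polynomial, has the optimal exponent, and does not depend on the number of voters. In particular, a boolean function that fails the test $f(x\wedge y)=f(x)\wedge f(y)$ with probability $\delta$ is within $3\sqrt\delta$ of zero or of an oligarchy.
\end{abstract}
\noindent{\bf Keywords:} approximate aggregation, doctrinal paradox, truth-functional agendas, AND testing, approximate polymorphisms

\section{Introduction}
\subsection{Abstract Judgement Aggregation}
Three editors agree that a manuscript should be accepted exactly when it is both correct and new. The first finds it correct and new, the second only correct, and the third only new. A majority then holds that it is correct, a majority holds that it is new, and a majority rejects it. This is the Doctrinal Paradox of Kornhauser and Sager~\cite{KS}. Majority voting is {\bf independent}, since it settles each issue from the votes on that issue alone. It is not {\bf consistent}, since its outcome may break a rule that every voter obeys.

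The editors can have both properties by appointing an {\bf oligarchy}, a coalition whose unanimous support is necessary and sufficient for a positive answer on each issue. Unless they always reject one of the two premises, they have no other option~\cite{NP,DH}.

\subsection{Approximate Judgement Aggregation}
Nehama~\cite{N10} asked whether more options appear when the two properties may fail on a small fraction of the inputs. His main theorem gives a negative answer for every agenda whose conclusions are conjunctions or xors of premises, up to negations. The fraction it tolerates shrinks with the number of voters. We derive his theorem, with its explicit parameters, from the following statement.

\begin{theoremUN}
Take such an agenda with $m$ issues, in which each conjunction involves at most $r$ premises ($r\ge1$). If the inconsistency and dependency indices of a mechanism $F$ satisfy $IC(F)+m\,DI(F)\le\delta$, then $F$ is within distance $(m+2)(27\delta)^{1/r}$ of a consistent and independent mechanism.
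\end{theoremUN}

\subsection{Techniques}
Suppose that $f(x)\wedge g(y)$ usually equals $h(x\wedge y)$. We name the oligarchy at the outset: it is the set $S$ of voters who vote $1$ in more than two thirds of the inputs that $g$ accepts. Fixing $x$ shows that $f$ rarely accepts against the vote of a member of $S$. Fixing $y$ shows that $f$ is nearly determined by the votes of $S$. A function with both properties is close to zero or to the oligarchy of $S$. Each step treats all the relevant voters at once, so neither the number of voters nor the size of $S$ enters the bound.

For xor we use the standard Fourier analysis of the linearity test. For a general agenda we round the function of each premise, by a rule that does not look at the conclusions, and let the rounded premises decide the conclusions.

Sections 2 and 3 define the model and the agendas. Section 4 compares the proof with earlier ones, and Section 5 gives its consequence for property testing. Section 6 states the results, Section 7 derives them from a few short statements, and Section 8 concludes. The appendices prove those statements in full.

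\section{The Model}
We use the model of~\cite{N10}. There are $n$ voters and $m$ binary issues. The {\bf agenda} is a non-empty set $\X\subseteq\{0,1\}^m$ of {\bf consistent opinions}. A {\bf profile} $X\in\X^n$ lists one opinion per voter, and its column $X^j\in\{0,1\}^n$ lists the votes on issue $j$. Profiles are always drawn uniformly from $\X^n$.

An {\bf aggregation mechanism} is a map $F=(F^1,\dots,F^m):\X^n\to\{0,1\}^m$. It is {\bf consistent} if all its values lie in $\X$. It is {\bf independent} if there are functions $f^j:\{0,1\}^n\to\{0,1\}$ with $F^j(X)=f^j(X^j)$, and then we write $F=\langle f^1,\dots,f^m\rangle$. The distance between mechanisms is $d(F,G)=\Pr[F(X)\ne G(X)]$.

\begin{definition}[\cite{N10}]
The {\bf inconsistency index} and the {\bf dependency index} of $F$ are
\[
IC(F)=\Pr[F(X)\notin\X],\qquad
DI(F)=\max_j\ \E_X\Big[\Pr_Y\big[F^j(X)\ne F^j(Y)\ \big|\ Y^j=X^j\big]\Big].
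\]
\end{definition}

\subsection{Binary Functions}
A binary function is a map $\{0,1\}^n\to\{0,1\}$. Inputs $x,y,x^1,x^2,\dots$ are uniform and independent, $\wedge$ and $\oplus$ act on them entry by entry, and $d(f,g)=\Pr[f(x)\ne g(x)]$. For a coalition $S$, the notation $x_S=\one$ means that $x_i=1$ for all $i\in S$. We put
\[
\Olig_S(x)=\bigwedge_{i\in S}x_i,\qquad \Lin_S(x)=\bigoplus_{i\in S}x_i,
\]
so that $\Olig_\emptyset\equiv1$ and $\Lin_\emptyset\equiv0$. A function {\bf ignores} voter $i$ if it does not depend on $x_i$.

The functions $\chi_T=(-1)^{\Lin_T}$ are an orthonormal basis of the real functions on $\{0,1\}^n$. With $\widehat f(T)=\E[f\chi_T]$ we thus have Parseval's identity $\E[f^2]=\sum_T\widehat f(T)^2$. Also $\E[f\mid x_S]=\sum_{T\subseteq S}\widehat f(T)\chi_T$, and $\widehat f(T)=0$ whenever $f$ ignores a member of $T$.

\section{Agenda Examples}
A {\bf truth-functional agenda} has $k$ {\bf premises}, which may be answered freely, and $m-k$ {\bf conclusions}, each a fixed function of the premises. In a random profile the premise columns are therefore uniform and independent. The {\bf conjunction agenda} $\langle A^1,\dots,A^s,\bigwedge_jA^j\rangle$ and the {\bf xor agenda} $\langle A^1,\dots,A^s,\bigoplus_jA^j\rangle$ have a single conclusion.

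We call a truth-functional agenda a {\bf conjunction--xor agenda} if each conclusion is the conjunction or the xor of a set of premises, possibly after negating some inputs or the output. Conclusions may share premises, as in $\langle A,B,C,\ A\wedge\overline B,\ B\vee C,\ A\oplus C\rangle$. These are the agendas of Nehama's theorem.

\section{Motivation \& Known Results}
Approximate aggregation began with the quantitative versions of Arrow's theorem by Kalai~\cite{Kalai}, Mossel~\cite{Mossel} and Keller~\cite{Keller}. For truth-functional agendas we know of three earlier approaches; see~\cite{F26} for a recent account.
\begin{itemize}
\item Nehama~\cite{N10} treats the conjunction in five steps. He bounds the product of a voter's influence on one premise and ignorability on another. He passes to a junta by an isoperimetric inequality, and bounds the size of the junta. He then shows that the junta's inconsistency is too small to be non-zero, and applies the exact characterization. Sums over single voters cost a factor $n^2$. The journal version~\cite{N13} has a better bound, which still depends on $n$ (it is quoted in~\cite{FLMM} as $O((n\delta)^{1/3})$ for two premises).
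\item Filmus, Lifshitz, Minzer and Mossel~\cite{FLMM} removed the dependence on $n$ for the conjunction agenda. They analyze a one-sided noise operator with the help of Bourgain's junta theorem, and report bounds that are quasi-polynomial or worse.
\item Chase, Filmus, Minzer, Mossel and Saurabh~\cite{CFMMS} treat an arbitrary single conclusion, and Alekseev and Filmus~\cite{AF} treat every binary agenda. Both rely on Jones' regularity lemma and the It Ain't Over Till It's Over theorem. Their results cover many more agendas than ours, with bounds that are independent of $n$ but far from polynomial.
\end{itemize}
Our argument is closest to Nehama's. Its first half is a form of his influence--ignorability inequality for a whole coalition. Its second half uses the Fourier formula for the influence of a set of variables, familiar from junta testing~\cite{FKRSS}. The observation that one column hides a random part of another also underlies~\cite{FLMM,CFMMS}. What we add is the choice of the coalition, with which these two estimates replace all five steps.

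The arguments for xor and for approximate independence are those of~\cite{BCHKS,N10}, included for completeness. For several conclusions, \cite{N10} indicates an induction without giving its details. We use a direct rounding argument instead.

\section{Connection to Property Testing}
When all issues are aggregated by the same function, checking consistency for the two-premise xor agenda is the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}. For the conjunction agenda it is the AND test, proposed by Parnas, Ron and Samorodnitsky~\cite{PRS} and proved sound in~\cite{FLMM}.

\begin{corollary}
If $\Pr[f(x)\wedge f(y)\ne f(x\wedge y)]\le\delta$, then $f$ is within $3\sqrt\delta$ of zero or of an oligarchy.
\end{corollary}
\begin{proof}
This is clear if $\E[f]\le3\sqrt\delta$. Otherwise apply Lemma~\ref{lem:two} below with $g=h=f$.
\end{proof}

The optimal dependence in such tests is asked for in \cite[Open Question 2]{CFMMS}, where it is remarked that polynomial bounds can be proved for many specific conclusions. For the conjunction we know of no earlier bound that is both polynomial and independent of $n$.

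\section{Main Results}
\begin{theorem}\label{thm:main}
Let $\X$ be a conjunction--xor agenda with $m$ issues and $k$ premises, in which each conjunction involves at most $r$ premises ($r\ge1$). Let $0<\eta\le\frac13$, and let $F$ be a mechanism, for any number of voters, with
\[
\delta:=IC(F)+m\,DI(F)\le\frac{\eta^r}{27}.
\]
Then some consistent and independent mechanism $G$ satisfies $d(F,G)\le k\eta+\delta$.
\end{theorem}

The version in the introduction follows by taking $\eta=(27\delta)^{1/r}$; it is trivial if this number is $0$ or exceeds $\frac13$. Nehama's theorem follows as well.

\begin{corollary}[{\cite[Theorem 6.1]{N10}}]
Let $\epsilon>0$, $m,n\ge1$, $M=m^2+m-1$ and $0\le\beta\le n^{-2}(\epsilon/m)^M$. Let $F$ be a mechanism for $n$ voters and a conjunction--xor agenda with $m$ issues, such that
\[
IC(F)\le n^{-2}\left(\frac{(1-\beta)\epsilon}{5m}\right)^{M}-\beta\epsilon
\qquad\text{and}\qquad
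DI(F)\le\frac{\beta\epsilon}{2m}.
\]
Then some consistent and independent mechanism $G$ satisfies $d(F,G)<\epsilon$.
\end{corollary}
\begin{proof}
If $\epsilon>1$, any constant consistent mechanism will do. So let $\epsilon\le1$, and hence $\beta\le1$. If $m=1$, every mechanism is independent, and correcting the inconsistent values of $F$ moves it by $IC(F)<\epsilon$. If $m\ge2$, take $\eta=\epsilon/(3m)$ and $r=m$. Since $M\ge m+3$,
\[
IC(F)+m\,DI(F)\le\eta^M\le\eta^m/27,
\]
and Theorem~\ref{thm:main} gives $d(F,G)\le(m+1)\eta<\epsilon$.
\end{proof}

The exponent $1/r$ cannot be improved.

\begin{proposition}\label{prop:tight}
For the conjunction agenda with $r\ge2$ premises and any $1\le t\le n$, there is an independent mechanism $F$ with $IC(F)=2^{-tr}$ whose distance from every consistent and independent mechanism is at least $\frac12IC(F)^{1/r}$.
\end{proposition}

\section{Proof of the Main Theorem}
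We state the ingredients, which are proved in the appendices, and then combine them.

\subsection{Conjunction Agenda}
For a binary function $g\not\equiv0$, define its set of {\bf key voters} by
\[
K(g)=\left\{\,i\ :\ \Pr[y_i=0\mid g(y)=1]<\tfrac13\,\right\}.
\]

\begin{lemma}\label{lem:two}
Let $f,g,h$ be binary functions with $g\not\equiv0$ and $\Pr[f(x)\wedge g(y)\ne h(x\wedge y)]\le\delta$. Then $f$ is within $9\delta/\E[g]$ of zero or of $\Olig_{K(g)}$.
\end{lemma}

\begin{theorem}\label{thm:and}
Let $s\ge2$ and $\eta>0$, and let $f^1,\dots,f^s,h$ be binary functions with
\[
\Pr\Big[\bigwedge_jf^j(x^j)\ne h\Big(\bigwedge_jx^j\Big)\Big]\le\frac{\eta^s}{27}.
\]
Then either $\E[f^j]\le\eta$ for some $j$, or there is a coalition $S$ with $d(f^j,\Olig_S)\le\eta/3$ for all $j$.
\end{theorem}

\noindent{\bf Technique}: A voter who votes $0$ on one premise hides from $h$ his vote on the other. The lemma uses this once in each direction. The theorem follows by fixing all but two of the columns.

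\subsection{Xor Agenda}
\begin{theorem}\label{thm:xor}
Let $s\ge2$, and let $f^1,\dots,f^s,h$ be binary functions with
\[
\Pr\Big[\bigoplus_jf^j(x^j)\ne h\Big(\bigoplus_jx^j\Big)\Big]\le\delta.
\]
Then there are a coalition $S$ and bits $b_j$ with $d(f^j,\Lin_S\oplus b_j)\le2\delta$ for all $j$.
\end{theorem}

\noindent{\bf Technique}: Expand $(-1)^h$ in the Fourier basis and take its largest coefficient.

\subsection{Extending to $\delta$-independence}
\begin{proposition}\label{prop:ind}
For every mechanism $F$ there is an independent mechanism $H$ with $d(F,H)\le m\,DI(F)$.
\end{proposition}
This is our only use of the dependency index. The results therefore also hold if approximate independence is measured by the distance to an independent mechanism.

\subsection{Extending to Several Conclusions}
A premise may occur in several conclusions, and they must all ask for the same correction of its function. Call a binary function {\bf basic} if it is some $\Olig_S$ or $\Lin_S$, possibly after negating some inputs or the output.

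\begin{definition}
Fix $0<\eta\le\frac13$. A binary function $u$ is a {\bf rounding} of $f$ if either
\begin{itemize}
\item[(a)] $u$ is constant and $d(f,u)\le\eta$, or
\item[(b)] $u$ is basic, $d(f,u)\le\eta/3$, and $\eta<\E[f]<1-\eta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:round}
A binary function has at most one rounding.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $H=\langle f^1,\dots,f^m\rangle$ be given by Proposition~\ref{prop:ind}. Then
\begin{equation}\label{eq:good}
\Pr[F(X)=H(X)\in\X]\ge1-\delta.
\end{equation}
For each premise $j$, let $g^j$ be the rounding of $f^j$ if it has one, and let $g^j=f^j$ otherwise. Let $G(X)$ be the unique consistent opinion whose premises are the values $g^j(X^j)$. Then $G$ is consistent. Two consistent opinions with the same premises are equal, and $d(f^j,g^j)\le\eta$, so \eqref{eq:good} gives $d(F,G)\le\delta+k\eta$.

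It remains to show, for each conclusion $c$, that $G^c(X)$ is a function of $X^c$. Say that $c$ involves the premises $1,\dots,s$. If $s=0$ then $G^c$ is constant, and if $s=1$ then $X^c$ determines $X^1$. So let $s\ge2$.

Exchanging the names $0$ and $1$ on an issue negates all the inputs and the output of that issue's function. This preserves distances, constants and basic functions, and hence roundings. We may therefore assume that the conclusion $c$ contains no negations. By \eqref{eq:good}, the functions $f^1,\dots,f^s$ and $h=f^c$ violate its defining equation with probability at most $\delta$. Note also that $\eta+\eta/3<\frac12$.

\begin{itemize}
\item \emph{$c$ is a conjunction.} Since $s\le r$, Theorem~\ref{thm:and} applies. If $\E[f^j]\le\eta$ for some $j\le s$, then $g^j\equiv0$ and so $G^c\equiv0$. Otherwise $f^1,\dots,f^s$ are all within $\eta/3$ of one oligarchy $\Olig_S$. It is their rounding: by (a) if $S=\emptyset$, and by (b) if not, as then $\eta<\E[f^j]\le\frac12+\frac\eta3<1-\eta$. Hence
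\[
G^c(X)=\bigwedge_{j\le s}\Olig_S(X^j)=\Olig_S(X^c).
\]
\item \emph{$c$ is a xor.} By Theorem~\ref{thm:xor}, each $f^j$ with $j\le s$ is within $2\delta\le\eta/3$ of $\Lin_S\oplus b_j$. This is its rounding: by (a) if $S=\emptyset$, and by (b) if not, as then $|\E[f^j]-\frac12|\le\frac\eta3$. Hence
\[
G^c(X)=\Lin_S(X^c)\oplus b_1\oplus\dots\oplus b_s.
\]
\end{itemize}
Thus $G$ is independent.
\end{proof}

\section{Summary and Future Work}
The oligarchy behind an almost consistent mechanism can be read off from the votes of single voters on the inputs that one premise accepts. This gives a short proof of Nehama's theorem, with distance $O(m\delta^{1/r})$ for any number of voters. We have not optimized the constants or the dependence on $m$. It would be interesting to know whether the theorem of Alekseev and Filmus~\cite{AF} for arbitrary agendas has a similarly elementary proof, and whether it holds with polynomial bounds.

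\appendix
\section{Proofs -- General}
\subsection{Proposition~\ref{prop:ind}}
\begin{proof}
For each issue $j$ and each possible column $z$, let $f^j(z)$ be a most likely value of $F^j(X)$ given $X^j=z$. Write $p=\Pr[F^j(X)=1\mid X^j=z]$. Given $X^j=z$, the guess $f^j(z)$ is wrong with probability $\min(p,1-p)\le2p(1-p)$. The right side is the probability that $F^j$ differs on two independent profiles with this column. Averaging over $z$ gives $\Pr[F^j(X)\ne f^j(X^j)]\le DI(F)$. Take $H=\langle f^1,\dots,f^m\rangle$ and sum over $j$.
\end{proof}

\subsection{Lemma~\ref{lem:round}}
\begin{proof}
Cases (a) and (b) exclude each other, and at most one constant is within $\eta$ of $f$. Suppose that $u\ne v$ both satisfy (b). Then $d(u,v)\le2\eta/3$, and each of $u,v$ is at distance more than $2\eta/3$ from both constants.

View $u$ and $v$ as multilinear polynomials over $\mathbb F_2$, and let $D$ be the larger of their degrees. A non-constant basic function of degree $D$ is at distance exactly $2^{-D}$ from the nearest constant, so $2^{-D}>2\eta/3$.

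On the other hand $d(u,v)\ge2^{-D}$, by the usual argument for the distance of Reed--Muller codes. Indeed, choose a monomial of maximal degree in $u\oplus v$. It survives every fixing of the variables outside it, so after each such fixing $u\oplus v$ equals $1$ on at least one of the at most $2^D$ remaining points. This contradicts $d(u,v)\le2\eta/3$.
\end{proof}

\section{Proofs -- Conjunction Agenda}
A function is far from every function that ignores one of its key voters. Namely, if $i\in K(g)$ and the binary function $u$ ignores $i$, then $\E[u(y)(2y_i-1)]=0$, and so
\begin{equation}\label{eq:key}
d(g,u)\ \ge\ \E\big[(g(y)-u(y))(2y_i-1)\big]\ =\ \E[g]\,\big(1-2\Pr[y_i=0\mid g(y)=1]\big)\ >\ \frac{\E[g]}3.
\end{equation}

\subsection{Lemma~\ref{lem:two}}
\begin{proof}
Put $S=K(g)$ and $\mu=\E[g]$, and let
\[
a=\Pr[f(x)=1\text{ and }x_S\ne\one],\qquad p=\Pr[f(x)=1\mid x_S=\one].
\]

\emph{Fixing $x$.} Suppose that $f(x)=1$ and $x_i=0$ for some $i\in S$. Then $y\mapsto f(x)\wedge g(y)$ is $g$, while $y\mapsto h(x\wedge y)$ ignores $i$. By \eqref{eq:key} the two differ with probability more than $\mu/3$. Averaging over $x$ gives
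\[
\delta\ \ge\ \frac\mu3\,a.
\]

\emph{Fixing $y$.} Suppose that $g(y)=1$. Then $x\mapsto f(x)\wedge g(y)$ is $f$, while $x\mapsto h(x\wedge y)$ ignores every $i$ with $y_i=0$. By Parseval's identity the two differ with probability
\[
\E_x\big[(f(x)-h(x\wedge y))^2\big]\ \ge\sum_{T:\ y_T\ne\one}\widehat f(T)^2.
\]
Every $T\not\subseteq S$ contains a voter who is not key for $g$, so $\Pr[g(y)=1\text{ and }y_T\ne\one]\ge\mu/3$. Averaging over $y$ therefore gives
\[
\delta\ \ge\ \frac\mu3\sum_{T\not\subseteq S}\widehat f(T)^2
\ =\ \frac\mu3\,\E\big[(f-\E[f\mid x_S])^2\big]
\ \ge\ \frac\mu3\,2^{-|S|}\,p(1-p),
\]
where the last step keeps only the inputs with $x_S=\one$.

Finally, $d(f,0)=a+2^{-|S|}p$ and $d(f,\Olig_S)=a+2^{-|S|}(1-p)$. Since $\min(p,1-p)\le2p(1-p)$, the smaller of the two is at most $3\delta/\mu+6\delta/\mu$.
\end{proof}

\subsection{Theorem~\ref{thm:and}}
\begin{proof}
Assume that $\E[f^j]>\eta$ for all $j$, and take any $j\ne l$. With probability at least $\eta^{s-2}$ we have $f^t(x^t)=1$ for all $t\notin\{j,l\}$. Conditioned on this event, the equation fails with probability at most $\eta^2/27$. So we can fix these $s-2$ columns, with conjunction $w$ (where $w=\one$ if $s=2$), in such a way that
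\[
\Pr\big[f^j(x)\wedge f^l(y)\ne h(x\wedge y\wedge w)\big]\le\eta^2/27.
\]
Apply Lemma~\ref{lem:two} to $f^j$, $f^l$ and $z\mapsto h(z\wedge w)$. As $\E[f^l]>\eta$ and $d(f^j,0)>\eta$, it gives
\[
d\big(f^j,\Olig_{K(f^l)}\big)\le\eta/3.
\]
This oligarchy ignores every voter outside $K(f^l)$, so \eqref{eq:key} with $g=f^j$ shows that $K(f^j)\subseteq K(f^l)$. Since $j\ne l$ were arbitrary, all the sets $K(f^j)$ are equal, and we take $S$ to be this set.
\end{proof}

\subsection{Proposition~\ref{prop:tight}}
\begin{proof}
Let $f(x)=1$ exactly when $x_1=\dots=x_t=0$, and let $F=\langle f,\dots,f,0\rangle$. Then $IC(F)=2^{-tr}$. By Theorem~\ref{thm:and} with $\eta<2^{-n}$, every consistent and independent mechanism aggregates some premise by zero or by an oligarchy. Now $d(f,0)=2^{-t}$ and $d(f,\Olig_\emptyset)\ge\frac12$. If $S\ne\emptyset$, then $\Olig_S$ vanishes on at least half of $f^{-1}(1)$, so $d(f,\Olig_S)\ge2^{-t-1}$.
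\end{proof}

\section{Proofs -- Xor Agenda}
\subsection{Theorem~\ref{thm:xor}}
\begin{proof}
Put $\varphi_j=(-1)^{f^j}$ and $\psi=(-1)^h$. Expanding $\psi$ and using $\chi_T(x\oplus y)=\chi_T(x)\chi_T(y)$, we get
\begin{equation}\label{eq:blr}
1-2\delta\ \le\ \E\Big[\psi\Big(\bigoplus_jx^j\Big)\prod_j\varphi_j(x^j)\Big]\ =\ \sum_T\widehat\psi(T)\prod_j\widehat{\varphi_j}(T).
\end{equation}
All these coefficients lie in $[-1,1]$, and $\sum_T|\widehat{\varphi_1}(T)\widehat{\varphi_2}(T)|\le1$ by Cauchy--Schwarz and Parseval. Hence $|\widehat\psi(S)|\ge1-2\delta$ for some $S$. That is, $d(h,\Lin_S\oplus b)\le\delta$ for some bit $b$.

Since $\bigoplus_jx^j$ is uniform, replacing $h$ by $\Lin_S\oplus b$ leaves a failure probability of at most $2\delta$. Then \eqref{eq:blr} gives $\prod_j|\widehat{\varphi_j}(S)|\ge1-4\delta$. Each factor is therefore at least $1-4\delta$, which says that $f^j$ is within $2\delta$ of $\Lin_S$ or of its negation.
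\end{proof}

\end{document}
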